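\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{The cohomology of generalized $12$-fold tilings:\\ a short computation and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute by hand the integer cohomology of the generalized $12$-fold tiling spaces, for all values of their two parameters. The sections of the window are Minkowski sums of two polygons, and the singular points are solutions of one linear recurrence. The result corrects a theorem of B\'edaride, G\"ahler and Lecuona. The groups are free, as they state, but the rank of $H^1$ is at most $19$ rather than $25$, and several ranks of $H^2$ change. The same computation recovers the ranks in their theorem from the arrangement of lines they used, which in general is not the arrangement of the tilings.
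\end{abstract}

\section{Introduction}

The hull of a tiling of the plane is the closure of its translation orbit, and the \v Cech cohomology of the hull is a basic invariant of the tiling. For many cut and project tilings it can be read from an arrangement of lines in the internal space \cite{FHK,GHK}. The work then lies in finding these lines and counting their intersections.

B\'edaride, G\"ahler and Lecuona \cite{BGL} took up this task for the generalized $12$-fold tilings, whose hulls $\Omega^\gamma=\Omega_{E_{12}^\gamma}$ depend on $\gamma=(\gamma_1,\gamma_2)\in\R^2$. Their main theorem has four parts. The first two say that the cohomology is torsion free and that $H^0=\Z$. The third gives $\rk H^1\in\{7,10,\dots,25\}$ as a function of $\gamma$, and the fourth gives $\rk H^2$ whenever $\rk H^1\le13$. Their proof lists the faces of a four-dimensional polytope and uses a computer for $H^2$.

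Our aim is a short proof. However, \emph{the third and fourth parts are false as stated}. For example, they give $\rk H^1=13$ for $\gamma=(\frac1{\sqrt3},\frac13)$ and $\rk H^1=16$ for $\gamma=(\frac1{\sqrt3},\frac23)$, although these two spaces are mirror images (Section~\ref{s:error}). We prove the first two parts unchanged, and the last two in corrected form.

Put $G=\Z[\sqrt3]$. Let $\nu(a)$ be $1$ if $a\in G$, $2$ if $a\in\frac12G\setminus G$, and $3$ otherwise.

\begin{theorem}\label{main}
For every $\gamma\in\R^2$ the following hold.
\begin{enumerate}
\item The cohomology groups of $\Omega^\gamma$ are free abelian of finite rank.
\item $H^0(\Omega^\gamma)=\Z$.
\item $\rk H^1(\Omega^\gamma)=1+3\nu(\gamma_1)+3\nu(\gamma_2)\in\{7,10,13,16,19\}$.
\item The rank of $H^2(\Omega^\gamma)$ is given by formula \eqref{formula} below. It is at most $315$, with equality if $1,\gamma_1,\gamma_2$ are linearly independent over $\mathbb Q(\sqrt3)$. The cases with $\rk H^1\le13$ are, up to exchanging $\gamma_1$ and $\gamma_2$, those of the following table, in which the first applicable row is to be used.
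\end{enumerate}
\[
\renewcommand\arraystretch{1.25}
\begin{array}{|l|l|c|c|}
\hline
\multicolumn{2}{|c|}{\text{parameters}}&\rk H^1&\rk H^2\\ \hline
\gamma_2\in G&\gamma_1\in G&7&28\\
&\gamma_1\in\frac12G&10&63\\
&\gamma_1\in\frac1{\sqrt3}G&13&102\\
&\gamma_1\in\frac13G&13&108\\
&\gamma_1\in\frac14G\cup\frac1{2\sqrt3}G&13&114\\
&\text{otherwise}&13&120\\ \hline
\gamma_1,\gamma_2\in\frac12G\setminus G&\gamma_2-\sqrt3\gamma_1\in G&13&100\\
&\text{otherwise}&13&129\\ \hline
\end{array}
\]
\end{theorem}

In particular the maximal ranks of $H^1$ and $H^2$ are $19$ and $315$, not the values $25$ and $564$ conjectured in \cite{BGL}. The ranks in the main theorem of \cite{BGL} are correct for a different family of patterns, and our method proves this too.

\begin{theorem}\label{second}
Let $\mathcal B^\gamma$ be the arrangement of at most $24$ orbits of lines used in \cite[\S3.2]{BGL}. A pattern with singular lines $\mathcal B^\gamma$ has free cohomology, $H^0=\Z$, and the ranks of $H^1$ and $H^2$ found in \cite[\S3.3 and \S4.2]{BGL}.
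\end{theorem}

\subsection{Background on the cohomology of projection tilings}

Consider a lattice in a sum $E\oplus V$ of two planes which projects injectively and densely to both. Let $\Delta_0\cong\Z^4$ be its image in $V$, and let the window $K\subset V$ be a finite union of nondegenerate polygons. Assume that $\partial K+\Delta_0$ is the union of a finite set $I_1$ of $\Delta_0$-orbits of lines, the \emph{singular lines}, and that their stabilizers $\Gamma^\alpha$, $\alpha\in I_1$, have rank two. A \emph{singular point} is a point where two singular lines cross.

Write $L_1=|I_1|$. Let $L_0$ be the number of orbits of singular points, and $L_0^\alpha$ the number of $\Gamma^\alpha$-orbits of singular points on a line of class $\alpha$. These numbers are finite. Set
\[
e=\sum_{\alpha}L_0^\alpha-L_0,\qquad
\beta:\bigoplus_\alpha\Lambda^2\Gamma^\alpha\to\Lambda^2\Delta_0,\qquad R=\rk\beta ,
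\]
where $\beta$ is induced by the inclusions. As in \cite{BGL}, we use the following general result.

\begin{theorem}[{\cite{FHK}, \cite[Thm.~5.3]{GHK}}]\label{ghk}
The hull of such a pattern has
\[
H^0\cong\Z,\qquad H^1\cong\Z^{4+L_1-R},\qquad H^2\cong\Z^{3+L_1+e-R}\oplus\Tors(\coker\beta).
\]
\end{theorem}

We recall the derivation, to make clear that no condition on the positions of the lines is needed. By \cite[\S3.1]{GHK}, $H^k\cong H_{2-k}(\Delta_0;C_2)$, where $0\to C_2\to C_1\to C_0\to\Z\to0$ is the exact complex of polyhedral chains of the arrangement. The module $C_0$ is free of rank $L_0$. So $C_0^0=\ker(C_0\to\Z)$ has homology $\Z^{3+L_0}$ in degree $0$ and $\Lambda^{k+1}\Delta_0$ in degree $k\ge1$. The same argument on each line gives $\Z^{L_1+\sum L_0^\alpha}$ and $\bigoplus\Lambda^{k+1}\Gamma^\alpha$ for $C_1$. The long exact sequence of $0\to C_2\to C_1\to C_0^0\to0$ now yields $H^0\cong\Lambda^4\Delta_0$ and
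\[
0\to\Lambda^3\Delta_0\to H^1\to\textstyle\bigoplus\Lambda^2\Gamma^\alpha\xrightarrow{\ \beta\ }\Lambda^2\Delta_0\to H^2\to\Z^{L_1+\sum L_0^\alpha}\to\Z^{3+L_0}\to0 .
\]

As usual, the theorem also covers tilings whose vertices fall into finitely many classes, each with its own polygonal window. One moves the windows by elements of $\Delta_0$ until they are disjoint and takes their union. A large patch determines the internal position up to a small error, so the new pattern is mutually locally derivable with the old one. Its singular lines are the same.

\subsection{Background on $n$-fold tilings}

The $12$-fold tiling with $\gamma=0$ is due to Socolar \cite{Soc}, and its ranks $1,7,28$ appear in \cite{GK,GHK}. The analogous family of generalized Penrose tilings was settled by Kalugin \cite{Kal}. For the whole $12$-fold family we know of no computation other than \cite{BGL}. From that paper we take the role of the ring $G$ and the idea of sorting singular points by multiplicity, but we use none of its lemmas. Our description of the window is guided by de Bruijn's multigrids \cite{dB}, in which a position is singular when three grid lines meet. Splitting six grids into two triples, with the two sums of shifts as parameters, is also a known device; see for example \cite{Coates}.

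\subsection{Organization of the paper}

Section~\ref{s:tilings} finds the singular lines, and Section~\ref{s:H1} deduces the first three parts of Theorem~\ref{main}. Section~\ref{s:H2} counts intersections and proves the fourth. Section~\ref{s:disc} explains the discrepancy with \cite{BGL} and proves Theorem~\ref{second}. References to \cite{BGL} are to its arXiv version.

\section{The $12$-fold tilings}\label{s:tilings}

Throughout, $r=\sqrt3$ and $M=\R/G$. We number the coordinates of $\R^6$ as $y_0,\dots,y_5$ and extend them by $y_{j+6}=-y_j$. Define linear forms
\[
t_j(y)=y_{j-1}+y_{j+1}-ry_j,\qquad \sigma_j(y)=y_j-y_{j-2}-y_{j+2}.
\]
Thus $\sigma_0=y_0-y_2+y_4$, $\sigma_1=y_1-y_3+y_5$ and $\sigma_{j+2}=-\sigma_j$. The plane $E$ to be tiled is spanned by $(\cos\frac{j\pi}6)_j$ and $(\sin\frac{j\pi}6)_j$. It is the common kernel of the $t_j$. Put
\[
Y_\gamma=\{y:\sigma_0(y)=\gamma_1,\ \sigma_1(y)=\gamma_2\},\qquad \Lambda=\Z^6\cap Y_0 .
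\]
In the notation of \cite{BGL}, $Y_\gamma=\gamma_1A+\gamma_2B+E+F^\perp$, so our parameter is the same as theirs.

For $y\in Y_\gamma$, the tiling $T_y$ has as vertices the orthogonal projections to $E$ of the points $n\in\Z^6\cap(y+E+[0,1]^6)$. Its tiles are the projections of the lattice squares in this band. (If some $\gamma_i$ is an integer, the band contains $3$-cubes. These project to hexagons, which may be kept as tiles or all subdivided in one fixed way.) The point $n$ is selected exactly when the class of $y$ lies in
\[
K_n=\text{the image of }\ Y_\gamma\cap(n-[0,1]^6)\ \text{ in the plane }Y_\gamma/E .
\]
The nonempty $K_n$ form finitely many $\Lambda$-orbits. They are the windows of the finitely many classes of vertices, a class being a coset of $\Lambda$. The space $\Omega^\gamma$ is the hull of $T_y$ for any nonsingular $y$, that is, any $y$ outside $\bigcup_n\partial K_n$.

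\subsection{Algebra}

Given $c_0,c_1\in\R$, extended by $c_{j+2}=-c_j$, let $V_c$ be the affine plane of real sequences $(t_j)_{j\in\Z}$ satisfying
\begin{equation}\label{rec}
t_{j-1}+rt_j+t_{j+1}+c_j=0 .
\end{equation}
These are the sequences $t_j=2\Imag(z\zeta^{-j})-c_j/r$, where $z\in\mathbb C$ and $\zeta=e^{5\pi i/6}$. In particular $t_{j+6}=-t_j$. Let $\Delta_0$ be the group of $G$-valued solutions of the homogeneous recurrence. Any two consecutive terms are coordinates on $V_c$, and in them $\Delta_0$ acts as $G^2$.

\begin{lemma}\label{coord}
For $(c_0,c_1)=(\gamma_1,\gamma_2)$, the map $y\mapsto(t_j(y))_j$ identifies $Y_\gamma/E$ with $V_c$ and $\Lambda$ with $\Delta_0$.
\end{lemma}

\begin{proof}
Expanding gives $t_{j-1}+rt_j+t_{j+1}=-\sigma_j$, and the kernel of the map is $E$. An element $n\in\Lambda$ is determined by $n_{-1},n_0,n_1,n_2$, which can be any integers. So $n\mapsto(t_0,t_1)=(n_{-1}+n_1-rn_0,\ n_0+n_2-rn_1)$ is a bijection onto $G^2$.
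\end{proof}

Thus $\Lambda$ projects injectively and densely to the internal plane. By Galois conjugation the same holds for its projection to $E$.

\begin{definition}
Let $S_0,S_1\subset M$ be finite nonempty sets with $S_i=-S_i$, extended by $S_{j+2}=S_j$. The arrangement $\mathcal A(c_0,c_1;S_0,S_1)$ consists of the lines $\{t\in V_c:t_j=s\}$ with $j\in\Z$ and $s\bmod G\in S_j$.
\end{definition}

The reindexing $j\mapsto j+4$ preserves this arrangement. The reindexing $j\mapsto-j$ replaces $c_1$ by $-c_1$, and $j\mapsto1-j$ exchanges $(c_0,S_0)$ with $(c_1,S_1)$.

\subsection{Description of the window}

\begin{proposition}\label{lines}
The boundaries of the nondegenerate $K_n$ fill exactly the lines of
\[
\mathcal A^\gamma=\mathcal A\bigl(\gamma_1,\gamma_2;\{0,\pm\gamma_2\},\{0,\pm\gamma_1\}\bigr).
\]
Any other nonempty $K_n$ is a point on one of these lines.
\end{proposition}

\begin{proof}
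Separate the even and the odd coordinates. Then $Y_\gamma=\Pi_0\times\Pi_1$, where $\Pi_j$ is the plane $\sigma_j=c_j$ in the space of the three coordinates with the parity of $j$. A unit lattice cube meets $Y_\gamma$ in a product of two sections of $3$-cubes. Each nonempty section is orthogonal to a diagonal, so it is a point, a triangle or a hexagon. The map to $V_c$ is affine and is bijective on each factor. Hence $K_n$ is a Minkowski sum of affine copies of the two sections. It is degenerate only if both are points, and then it is the image of a point of $\Z^6$, at which $t_j\in G$.

Otherwise, each edge of $K_n$ is the sum of an edge of one section and a vertex of the other. Along the edge some coordinate $y_j$ is a constant integer. At the vertex, two of $y_{j-1},y_{j+1},y_{j+3}$ are integers. On $\Pi_{j+1}$ we have
\begin{equation}\label{three}
y_{j-1}+y_{j+1}\ =\ 2y_{j+1}-y_{j+3}-c_{j+1}\ =\ 2y_{j-1}+y_{j+3}+c_{j+1},
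\end{equation}
and each of these three expressions involves a different pair of coordinates. So $t_j$ is constant along the edge of $K_n$, with value in $G+\{0,\pm c_{j+1}\}$.

Conversely, fix $j$ and one of the three expressions. Choose a point of $\Pi_{j+1}$ at which its two coordinates are integers, and a unit lattice $3$-cube on which the expression is maximal at that point. In the other parity, choose a cube in $\{y_j\ge0\}$ whose section has an edge on $y_j=0$. On the resulting $K_n$, the function $t_j$ is maximal along an edge, and its value there lies in the chosen class modulo $G$. The translates of this edge by $\Delta_0=G^2$ cover all lines of that class, because $G$ is dense in $\R$.
\end{proof}

\section{Orbits of lines and $H^1(\Omega^\gamma)$}\label{s:H1}

\begin{proposition}\label{H1}
A pattern with singular lines $\mathcal A(c_0,c_1;S_0,S_1)$ has free cohomology, with
\[
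L_1=3(|S_0|+|S_1|),\qquad H^0=\Z,\qquad \rk H^1=L_1+1,\qquad\rk H^2=L_1+e .
\]
\end{proposition}

\begin{proof}
There are six directions $j\in\Z/6$, and the orbits of lines in direction $j$ correspond to the elements of $S_j$. This gives $L_1$.

In the coordinate $z$ we have $\Delta_0=G+G\zeta=\Z[\zeta]$. The stabilizer in direction $j$ is $G\zeta^j$, with basis $\zeta^j$ and $\zeta^{j-1}+\zeta^{j+1}=-r\zeta^j$. So the image of $\beta$ is spanned by the differences $\omega_j-\omega_{j-1}$, where $\omega_j=\zeta^j\wedge\zeta^{j+1}$. From $\zeta^4=\zeta^2-1$ we get
\[
\omega_3=1\wedge\zeta^3-\omega_2,\qquad \omega_{j+4}=\omega_j+\omega_{j+1}-\omega_{j+3}.
\]
The first identity shows that $\omega_0,\dots,\omega_3$ are part of a basis of $\Lambda^2\Delta_0$. The second shows that every $\omega_j$ is an integer combination of them with coefficient sum $1$. Hence the image of $\beta$ consists of the combinations with coefficient sum $0$, a direct summand of rank $3$. Now apply Theorem~\ref{ghk}.
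\end{proof}

The set $\{0,\pm a\}\subset M$ has $\nu(a)$ elements. So Propositions~\ref{lines} and~\ref{H1} prove parts 1--3 of Theorem~\ref{main}.

\section{Intersection of lines}\label{s:H2}

\subsection{A formula for the rank of $H^2$}

From now on we compute in $M$. The orbits of points of $V_c$ are the $M$-valued solutions of \eqref{rec}. The solution with $(t_0,t_1)=(u,v)$ has
\begin{equation}\label{terms}
\begin{aligned}
-t_2&=u+rv+c_1,&\qquad t_3&=2v+ru+c_0+rc_1,\\
-t_4&=2u+rv+c_1+rc_0,& t_5&=v+ru+c_0 .
\end{aligned}
\end{equation}
The \emph{word} of $(u,v)$ is $\epsilon_2\epsilon_3\epsilon_4\epsilon_5$, where $\epsilon_j=1$ if $t_j\in S_j$ and $\epsilon_j=0$ otherwise. We give words the following weights.
\[
\renewcommand\arraystretch{1.25}
\begin{array}{|c|c|c|c|c|c|}
\hline
0000&1000,\ 0001&0110&\text{exactly three 1's}&1111&\text{all others}\\ \hline
0&1/2&3/2&5/4&4/3&1\\ \hline
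\end{array}
\]
Let $\Sigma^+$ be the total weight of the words of the pairs $(u,v)\in S_0\times S_1$. Let $\Sigma^-$ be the same total with $c_1$ replaced by $-c_1$ in \eqref{terms}. Finally, let $N_i$ be the number of triples in $S_i^3$ with sum $rc_i$.

\begin{proposition}\label{count}
A pattern with singular lines $\mathcal A(c_0,c_1;S_0,S_1)$ has
\begin{equation}\label{formula}
\rk H^2=L_1(L_1+1)-D,\qquad D=3\,(N_0+N_1+\Sigma^++\Sigma^-).
\end{equation}
\end{proposition}

\begin{proof}
For an $M$-valued solution $t$, put $J=\{j\in\Z/6:t_j\in S_j\}$ and $m=|J|$. This is the number of singular lines through any point of the orbit $t$. Two points of a line are equivalent under $\Delta_0$ only if they are equivalent under its stabilizer. So an orbit with $m\ge2$ contributes $m$ to $\sum L_0^\alpha$ and $1$ to $L_0$. Summing over these orbits,
\[
e=\sum(m-1)=\sum\binom m2-\sum\binom{m-1}2 .
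\]

For the first sum, prescribe $t_j$ and $t_{j+d}$ with $d=1,2$ or $3$. By \eqref{terms}, shifted by $j$, this prescribes $kt_{j+1}$ with $k=1,r$ or $2$ respectively. There are $|\frac1kG/G|=1,3$ or $4$ solutions. With $p=|S_0|$ and $q=|S_1|$ we obtain
\[
\sum\binom m2=6pq+3\cdot3(p^2+q^2)+3\cdot4pq=9(p+q)^2=L_1^2 .
\]

It remains to show that the second sum is $D$. Let $h(J)$ count how many of the sets $\{0,2,4\}$ and $\{1,3,5\}$ lie in $J$. By \eqref{terms},
\[
t_0-t_2+t_4=-rc_0,\qquad t_1-t_3+t_5=-rc_1 .
\]
Each choice of $t_0,t_2$, or of $t_1,t_3$, gives three solutions. Hence $\sum h(J)=3(N_0+N_1)$.

If $J$ contains no adjacent pair $\{j,j+1\}$, then $\binom{m-1}2=h(J)$. Otherwise, share $\binom{m-1}2-h(J)$ equally among the adjacent pairs in $J$. Up to symmetries of the hexagon $\Z/6$, the shares are
\[
\renewcommand\arraystretch{1.25}
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
J&01&012&013&0123&0124&0134&01234&012345\\ \hline
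\text{share}&0&\frac12&\frac11&\frac33&\frac{3-1}2&\frac32&\frac{6-1}4&\frac{10-2}6\\ \hline
\end{array}
\]
These are the weights of the corresponding words. So the pair $\{0,1\}$ receives $\Sigma^+$ in total. By the reindexing $j\mapsto-j$, the pair $\{-1,0\}$ receives $\Sigma^-$. The reindexing $j\mapsto j+4$ permutes the six adjacent pairs in two orbits of size three, represented by these two. Thus $e=L_1^2-D$, and Proposition~\ref{H1} concludes the proof.
\end{proof}

For the tilings we take $c_0=\gamma_1$, $c_1=\gamma_2$, $S_0=\{0,\pm c_1\}$ and $S_1=\{0,\pm c_0\}$. Formula \eqref{formula} then involves at most $18$ words. It remains to evaluate it in the cases of Theorem~\ref{main}. We have $\rk H^1\le13$ exactly when one parameter lies in $G$ or both lie in $\frac12G\setminus G$.

\subsection{One parameter in $G$}

By symmetry we may assume $c_1=0$ in $M$. Write $c_0=a$. Then $S_0=\{0\}$ and $\Sigma^-=\Sigma^+$. For $v=0,-a,a$ the four expressions \eqref{terms} are
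\[
(0,a,ra,a),\qquad(-ra,-a,0,0),\qquad(ra,3a,2ra,2a).
\]
We read off the following table, again using the first applicable row. Only one word is listed for each distinct value of $v$.
\[
\renewcommand\arraystretch{1.2}
\begin{array}{|c|c|c|l|c|c|}
\hline
&L_1&N_0,N_1&\text{words}&D&\rk H^2\\ \hline
a=0&6&1,1&1111&14&28\\
2a=0&9&0,4&1101,\ 0111&27&63\\
ra=0&12&1,9&1111,\ 1111,\ 1111&54&102\\
3a=0&12&0,9&1101,\ 0111,\ 0101&48&108\\
4a=0&12&0,7&1101,\ 0111,\ 0100&42&114\\
2ra=0&12&0,7&1101,\ 0111,\ 0010&42&114\\
\text{otherwise}&12&0,7&1101,\ 0111,\ 0000&36&120\\ \hline
\end{array}
\]

\subsection{Neither parameter in $G$}

For $u=ic_1$ and $v=kc_0$, with $i,k\in\{0,\pm1\}$, the expressions \eqref{terms} become
\begin{equation}\label{ik}
\begin{gathered}
(i+1)c_1+krc_0,\qquad (2k+1)c_0+(i+1)rc_1,\\
(2i+1)c_1+(k+1)rc_0,\qquad (k+1)c_0+irc_1 .
\end{gathered}
\end{equation}
The choices $(i,k)=(0,0),(-1,0),(0,-1),(-1,-1)$ give four distinct pairs $(u,v)$. Their words have at least the 1's of
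\begin{equation}\label{four}
1001,\qquad1100,\qquad0011,\qquad0110,
\end{equation}
respectively. A further 1 would give a set $J$ with at least five elements, and hence $N_0+N_1\ge1$. So if $N_0=N_1=0$, these four pairs contribute exactly $9/2$ to $\Sigma^+$. In every case they contribute at least $4$. The same holds for $\Sigma^-$. Therefore $D\ge27$, whether or not $N_0+N_1$ vanishes.

\medskip\noindent\textbf{Both parameters in $\frac12G\setminus G$.}
Here $S_0$ and $S_1$ are groups of order two and $L_1=12$. Multiplication by $r$ is an involution of $\frac12G/G$.

If $rc_0=c_1$, then $r$ exchanges $S_0$ and $S_1$. All four words are $1111$, and $N_0=N_1=4$. So $D=24+32=56$ and $\rk H^2=100$.

If $rc_0\ne c_1$, then $rc_i\notin S_i$, so $N_0=N_1=0$. The words \eqref{four} are the only ones. So $D=27$ and $\rk H^2=129$.

\medskip\noindent\textbf{The maximum.}
If $L_1\le15$, then $\rk H^2\le240$. If $L_1=18$, then $\rk H^2\le342-27=315$. Now suppose that $1,\gamma_1,\gamma_2$ are linearly independent over $\mathbb Q(\sqrt3)$. Then $L_1=18$ and $N_0=N_1=0$. By \eqref{ik}, every pair with $i=1$ or $k=1$ has the word $0000$. So $D=27$ and $\rk H^2=315$. This completes the proof of Theorem~\ref{main}.\qed

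\section{Discussion}\label{s:disc}

\subsection{The discrepancy with \cite{BGL}}\label{s:error}

Write $a,b\in M$ for the classes of $\gamma_1,\gamma_2$, and let $x=e^{\pi i/6}$. In \cite[\S3.2]{BGL} the internal plane is $\mathbb C$, the acting group is $\frac1r\Z[x]$, and the lines are
\[
\begin{array}{ll}
\pm\frac1r(\gamma_1x^{l}+\gamma_2x^{j+1})+\R x^j,&\quad j\text{ even},\ l\in\{j,j+2\},\\[3pt]
\pm\frac1r(\gamma_2x^{l}+\gamma_1x^{j+1})+\R x^j,&\quad j\text{ odd},\ l\in\{j+4,j+6\}.
\end{array}
\]
The coordinates $t_j=2r\Imag(z(-x)^{-j})$ turn the group into our $\Delta_0$ and the lines into
\begin{equation}\label{B}
\mathcal B^\gamma=\mathcal A(0,0;S_0,S_1),\qquad S_0=\pm\{b,\,b+ra\},\quad S_1=\pm\{a,\,a+rb\}.
\end{equation}

One can see without any cohomological computation that these are not the singular lines of the tilings. The isometry $(y_j)\mapsto(y_{-j})$ preserves $E$ and $\Z^6$, and moves the unit cube by a lattice vector. It sends $Y_{(\gamma_1,\gamma_2)}$ to $Y_{(\gamma_1,-\gamma_2)}$. Since $\gamma$ matters only modulo $\Z^2$, the spaces $\Omega^{(1/r,\,1/3)}$ and $\Omega^{(1/r,\,2/3)}$ are mirror images. Yet \eqref{B} has $12$ orbits of lines for the first and $15$ for the second. These give the ranks $13$ and $16$ quoted in the introduction. The correct rank is $19$ for both.

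Two steps of \cite{BGL} account for the difference.
\begin{itemize}
\item In \S3.1, the $F$-component of a point on a facet is computed as if all edges pointed in the positive directions of $F$. As a result opposite facets of the window, which are lattice translates of each other, can yield inequivalent lines. In fact the $36$ facets involving both parities form $18$ opposite pairs, and each pair yields one orbit of lines.
\item In \S3.2, $\Delta_0$ is taken to be the group $\frac1r\Z[x]$ generated by the $F^\perp$-components of the six basis vectors. Only the combinations whose $F$-component vanishes belong to $\Delta_0$. They form the subgroup $\Z[x]$, of index $9$.
\end{itemize}

\subsection{Proof of Theorem~\ref{second}}

Patterns with singular lines $\mathcal B^\gamma$ exist: take as window a disjoint union of parallelograms with sides on these lines, using every orbit. By Proposition~\ref{H1} their cohomology is free, $H^0=\Z$, and $\rk H^1=1+3(|S_0|+|S_1|)$.

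Coincidences among the four elements of $S_0$ occur exactly when one of
\[
ra,\qquad 2b,\qquad 2b+ra,\qquad 2b+2ra
\]
vanishes, and symmetrically for $S_1$. These are the conditions defining the regions in the chart of \cite[\S3.2]{BGL}. The sum $|S_0|+|S_1|$ takes the values $2,3,4$ in the cases below. For $\theta\notin\mathbb Q(\sqrt3)$ it takes the values $5,6,7,8$ at $(0,\theta)$, $(\frac1r,\theta)$, $(\frac12,\theta)$, $(\theta,\theta)$. So the ranks of $H^1$ are $7,10,\dots,25$.

Now suppose $|S_0|+|S_1|\le4$. If $|S_0|=1$, then $ra=2b=0$, and $|S_1|$ is $4$ if $a,b\ne0$ and at most $2$ otherwise. So we may assume that both sets have at most two elements. For $S_0$ this means
\[
\text{(i) } ra=0,\qquad\text{or}\qquad\text{(ii) } 2b=2ra=0,\qquad\text{or}\qquad\text{(iii) } 2b+ra=0 .
\]
Let (i$'$)--(iii$'$) be the conditions with $a$ and $b$ exchanged. Condition (i) together with (i$'$), (ii$'$) or (iii$'$) gives, respectively, $ra=rb=0$, or $a=2rb=0$, or $ra=0$ and $rb=a$. Any combination of (ii) or (iii) with (ii$'$) or (iii$'$) gives $2a=2b=0$.

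If $2a=2b=0$, add $b$ to the even terms $t_j$ and $a$ to the odd ones. Modulo $G$ this turns $\mathcal B^\gamma$ into $\mathcal A^{(r\gamma_2,\,r\gamma_1)}$. By Section~\ref{s:H2}, the rank of $H^2$ is $28$ if $a=b=0$, and $63$ if exactly one of them vanishes. If neither vanishes, it is $100$ when $b=ra$ and $129$ otherwise.\footnote{The three cosets with $b=ra\neq0$ are those listed in \cite[\S4.2, Case 4]{BGL}. The condition $\gamma_1+\gamma_2\in\frac{1+\sqrt3}2G$ used there to describe them is too weak: it also admits $(\frac12,\frac12)$, where the rank is $129$.}

Up to exchanging $a$ and $b$, four cases remain. In each, $(u,v)$ and $(-u,-v)$ are distinct and have the same word, so we list one word for each such couple. Since $c=0$, formula \eqref{formula} says that $D$ is $3(N_0+N_1)$ plus $12$ times the total weight listed.
\[
\renewcommand\arraystretch{1.2}
\begin{array}{|l|c|c|c|c|c|c|}
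\hline
&S_0&S_1&N_0,N_1&\text{words}&D&\rk H^2\\ \hline
b=ra=0\ne a&\{0\}&\{\pm a\}&1,2&1111&25&65\\
ra=rb=0;\ a,b\ne0&\{\pm b\}&\{\pm a\}&2,2&1111,\,1111&44&112\\
ra=0;\ rb=a\ne0&\{\pm b\}&\{\pm a\}&2,2&1011,\,1110&42&114\\
a=2rb=0;\ 2b,rb\ne0&\{\pm b\}&\{0,rb\}&0,4&1101,\,0111&42&114\\ \hline
\end{array}
\]
These eight cases and their ranks are those of \cite[\S4.2]{BGL}.\qed

\end{document}
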